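\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cc}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak B}
\newcommand{\vp}{{\vec p}}
\newcommand{\vq}{{\vec q}}
\newcommand{\vt}{{\vec t}}
\newcommand{\va}{{\vec a}}
\newcommand{\vh}{H_A^{\vp}(\rn)}
\newcommand{\vah}{H_A^{\vp,r,s}(\rn)}
\newcommand{\lv}{L^{\vp}(\rn)}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wz}{\widetilde}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\einf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
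\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Atomic and Littlewood--Paley Characterizations of
Anisotropic Mixed-Norm Hardy Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 42B30, 42B25.
\endgraf {\it Key words and phrases.} Expansive matrix, mixed-norm Hardy space, atom,
Littlewood--Paley function, critical index, weak type estimate.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $A$ be an expansive matrix, $\vec p\in(0,\infty)^n$ and $H_A^{\vec p}(\mathbb R^n)$ be the
associated mixed-norm Hardy space. We find the exact ranges of the parameters in its atomic and
$g_\lambda^*$-function characterizations. They are governed by the index
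$\kappa_A(\vec p)=\sum_{j=1}^n\gamma_j/\min\{1,p_1,\ldots,p_j\}$, where the positive numbers
$\gamma_j$ depend only on $A$ and have sum $1$. Atoms normalized in $L^r$, $r\in[1,\infty]$, with
vanishing moments up to order $s$ characterize $H_A^{\vec p}(\mathbb R^n)$ if and only if
$r>\max_jp_j$ and $\mu^{s+1}>|\det A|^{\kappa_A(\vec p)-1}$, where $\mu$ is the least modulus of an
eigenvalue of $A$. The $g_\lambda^*$-function characterizes it if and only if
$\lambda>\kappa_A(\vec p/2)$. At the critical value of $\lambda$, a weak type estimate holds if and
only if $p_1=\cdots=p_d<\min\{2,p_{d+1},\ldots,p_n\}$ for some $d$. In particular, the classical
thresholds, computed from $\min_jp_j$, are in general not optimal, even in the isotropic case.}
\end{minipage}
\end{center}

\section{Introduction\label{s1}}

The Hardy space $H^p(\rn)$ of Fefferman and Stein \cite{fs72} can be described by maximal
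functions, by atoms and by square functions. For $p\le1$, its atoms need vanishing moments up to
order $\lfloor n(1/p-1)\rfloor$, and the Littlewood--Paley $g_\lambda^*$-function requires
$\lambda>\max\{1,2/p\}$. The theory was extended to parabolic dilations by Calder\'on and
Torchinsky \cite{ct75} and to arbitrary expansive matrices by Bownik \cite{b03}. In another
direction, one may replace $L^p(\rn)$ by the mixed-norm space $\lv$ of Benedek and Panzone
\cite{bp61}. Cleanthous et al.\ \cite{cgn17} combined the two generalizations and introduced the
spaces $H_{\va}^{\vp}(\rn)$, which correspond to $A=\diag(2^{a_1},\ldots,2^{a_n})$; see also Hart
et al.\ \cite{htw18} and the survey \cite{hy21}.

Write $p_-:=\min_jp_j$, $p_+:=\max_jp_j$, $a_-:=\min_ja_j$ and $\nu:=a_1+\cdots+a_n$. Huang et al.\
\cite[Theorems 3.16 and 4.3]{hlyy} characterized $H_{\va}^{\vp}(\rn)$ by $(\vp,r,s)$-atoms and by
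$g_\lambda^*$ when
\begin{equation}\label{1e1}
r>\max\{1,p_+\},\qquad s\ge\left\lfloor\frac{\nu}{a_-}\left(\frac1{p_-}-1\right)\right\rfloor
\qquad\text{and}\qquad\lambda>1+\frac2{\min\{2,p_-\}}.
\end{equation}
They left open whether $\lambda>2/\min\{2,p_-\}$ suffices. The same authors \cite{hlyy20} later
treated the spaces $\vh$ for general expansive matrices. Chang et al.\ \cite{cwyz} reached the range
$\lambda>2/\min\{2,p_-\}$ in the isotropic case, within the framework of ball quasi-Banach function
spaces, whose anisotropic theory is developed in \cite{wyy,lyy}. To our knowledge, this is the widest
range of $\lambda$ obtained so far, and the conditions on $s$ and $\lambda$ in all these works
involve $\vp$ only through $p_-$.

In this article, we find necessary and sufficient conditions on $r$, $s$ and $\lambda$, for every
expansive matrix and every $\vp\in(0,\infty)^n$. They depend on the order of the exponents. For
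$H_{\va}^{\vp}(\rn)$, with $r\in[1,\infty]$, the conditions \eqref{1e1} are replaced by
\begin{equation}\label{1e2}
r>p_+,\quad
s\ge\left\lfloor\frac1{a_-}\left(\sum_{j=1}^n\frac{a_j}{\min\{1,p_1,\ldots,p_j\}}-\nu\right)\right\rfloor,
\quad\lambda>\frac2\nu\sum_{j=1}^n\frac{a_j}{\min\{2,p_1,\ldots,p_j\}}.
\end{equation}
If one of these conditions is violated, then the corresponding characterization is false (see
Theorems \ref{3t1} and \ref{4t1}). The threshold for $\lambda$ is strictly smaller than
$2/\min\{2,p_-\}$ exactly when $p_-<\min\{2,p_1\}$. For example, let $A=2I$ and
$\vp=(2,\ldots,2,p)$ with $p\le1$. Then the exact conditions are $s\ge\lfloor1/p-1\rfloor$ and
$\lambda>1+(2/p-1)/n$, in place of $s\ge\lfloor n(1/p-1)\rfloor$ and $\lambda>2/p$. For
$\vp=(p,2,\ldots,2)$, the latter conditions are the exact ones. We also determine for which $\vp$
the weak type estimate at the critical $\lambda$, which goes back to Fefferman \cite{f70} for
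$L^p(\rn)$, remains true (see Theorem \ref{4t2}).

Running minima of the exponents are not new. For diagonal dilations they arise from iterated
one-dimensional maximal inequalities \cite{b75}, and they appear in sufficient conditions in the
theory of mixed-norm Triebel--Lizorkin spaces; see Johnsen and Sickel \cite{js08} and, for smooth
molecules in that setting, Cleanthous et al.\ \cite{cgn19}. For a general matrix we use instead
weights built from the coordinate projections of the dilated balls. This relies on the iteration
algorithm of Rubio de Francia (see \cite{cmp}). Extrapolation was used for the change of aperture
in \cite{cwyz}, and the sharp $L^p$ case of that problem is due to Auscher \cite{a11}. Our
counterexamples use sums of distant translates, a device going back to H\"ormander \cite{h60} and,
for mixed norms, to Herz and Rivi\`ere \cite{hr72}. The weighted inequality behind the positive
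endpoint result is an anisotropic form of one of Aguilera and Segovia \cite{as77}.

The article is organized as follows. In Section \ref{s2}, we introduce the critical index, prove
the maximal inequality on $\lv$ for all dilations and state the known facts on $\vh$ that we use.
Section \ref{s3} contains the two main tools, Lemmas \ref{3l1} and \ref{3l3}, and the sharp atomic
characterization. In Section \ref{s4}, we apply the same tools to the $g_\lambda^*$-function.

We end with some notation. Let $\nn:=\{1,2,\ldots\}$, $\zz_+:=\nn\cup\{0\}$, and let
$e_1,\ldots,e_n$ be the standard basis of $\rn$. We write $f\ls g$ if $f\le Cg$ with $C$ independent
of the functions, balls and scales involved, and $f\sim g$ if $f\ls g\ls f$. A prime on an exponent
denotes the conjugate exponent, and operations on vectors of exponents are componentwise. For a set
$E$, $\chi_E$ is its characteristic function, $\sharp E$ its cardinality,
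$\av_Ef:=|E|^{-1}\int_Ef$ and $w(E):=\int_Ew$.

\section{Preliminaries\label{s2}}

Throughout, $A$ is a \emph{dilation}, that is, a real $n\times n$ matrix whose eigenvalues all have
modulus greater than $1$. Let $\mu$ be the least of these moduli and $b:=|\det A|$. By
\cite[Lemma 2.2]{b03}, there are an open ellipsoid $B_0$, centered at the origin, with $|B_0|=1$ and
a $\varrho>1$ such that $B_k:=A^kB_0$ satisfies $\varrho B_k\subset B_{k+1}$ for all $k\in\zz$. Also
$B_{k+1}\subset CB_k$. Fix $\omega\in\nn$ with $2B_k\subset B_{k+\omega}$. Let $\fb$ be the family of
all \emph{dilated balls} $B=x+B_k$, and put $B^{(m)}:=x+B_{k+m}$. The quasi-norm $\rho$ equals $b^k$
on $B_{k+1}\setminus B_k$ and $0$ at the origin. For a function $\varphi$, let
$\varphi_k:=b^{-k}\varphi(A^{-k}\cdot)$.

\begin{definition}
Let $\vq\in(0,\infty)^n$. For a measurable function $f$, let $\cn_0^{\vq}f:=|f|$ and
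$$\cn_j^{\vq}f(x_{j+1},\ldots,x_n):=
\left\{\int_\rr\left[\cn_{j-1}^{\vq}f(x_j,\ldots,x_n)\right]^{q_j}dx_j\right\}^{1/q_j},
\qquad j=1,\ldots,n.$$
The spaces $L^{\vq}(\rn)$ and $WL^{\vq}(\rn)$ are defined by the quasi-norms
$$\|f\|_{\vq}:=\cn_n^{\vq}f\qquad\text{and}\qquad
\|f\|_{WL^{\vq}}:=\sup_{t>0}t\|\chi_{\{|f|>t\}}\|_{\vq}.$$
We put $q_j^*:=\min\{q_1,\ldots,q_j\}$, $\hat q_j:=\min\{1,q_j^*\}$ and $\hat q_0:=1$. We call $\vq$
\emph{initially minimal} if $\{j:\ q_j=q_-\}=\{1,\ldots,d\}$ for some $d\in\{1,\ldots,n\}$.
\end{definition}

We use freely the H\"older inequality and the duality formula for mixed norms \cite{bp61}, and the
subadditivity of $\|\cdot\|_{\vq}^\theta$ for $0<\theta\le\min\{1,q_-\}$.

Let $\pi_j(x):=(x_j,\ldots,x_n)$. A function of $(x_j,\ldots,x_n)$ is also regarded as a function of
more variables. Each $B_k$ is the image of the Euclidean unit ball under an upper triangular matrix
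with positive diagonal entries $\ell_1(k),\ldots,\ell_n(k)$. Changing the variables
$x_1,x_2,\ldots$ in this order, we obtain
\begin{equation}\label{2e1}
|\pi_jB_k|\sim\prod_{i\ge j}\ell_i(k),\qquad
\cn_{j-1}^{\vq}\chi_{B_k}\gs\prod_{i<j}\ell_i(k)^{1/q_i}\,\chi_{\frac12\pi_jB_k}
\end{equation}
and, for $i\le j$, $B\in\fb$ and any non-negative function $h$ of $(x_j,\ldots,x_n)$,
\begin{equation}\label{2e2}
\av_{\pi_iB}h\ls\av_{\pi_jB}h.
\end{equation}

\begin{lemma}\label{2l1}
For each $j\in\{1,\ldots,n\}$, the limit $\Gamma_j:=\lim_{m\to\infty}|\pi_jB_m|^{1/m}$ exists.
Moreover, for any $\varepsilon>0$, $k\in\zz$ and $m\in\zz_+$,
$$|\pi_jB_{k+m}|\ls|\pi_jB_k|\,|\pi_jB_m|\qquad\text{and}\qquad
\Gamma_j^m\ls|\pi_jB_m|\le C_\varepsilon b^{\varepsilon m}\Gamma_j^m.$$
\end{lemma}

\begin{proof}
Let $T$ be the $(n-j+1)$-th exterior power of $A^{\mathsf T}$ and $\xi:=e_j\wedge\cdots\wedge e_n$.
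The Gram determinant formula gives $|\pi_jB_k|\sim|T^k\xi|$. Let $Z$ be the span of
$\{T^k\xi\}_{k\ge0}$. Then $TZ=Z$, and $\{T^i\xi\}_{0\le i<\dim Z}$ is a basis of $Z$. Hence, for all
$k\in\zz$,
$$\|T^k|_Z\|\sim\max_{0\le i<\dim Z}|T^iT^k\xi|\sim|T^k\xi|\sim|\pi_jB_k|.$$
All assertions follow, with $\Gamma_j$ the spectral radius of $T|_Z$.
\end{proof}

\begin{definition}\label{2d2}
Let $\Gamma_{n+1}:=1$ and $\gamma_j:=\log_b(\Gamma_j/\Gamma_{j+1})$. The \emph{critical index} of
$\vq\in(0,\infty)^n$ is
$$\kappa_A(\vq):=\sum_{j=1}^n\frac{\gamma_j}{\min\{1,q_1,\ldots,q_j\}}.$$
\end{definition}

Summation by parts, $\Gamma_1=b$, \eqref{2e1} and Lemma \ref{2l1} give, for $k\in\zz_+$,
\begin{equation}\label{2e3}
b^{k\kappa_A(\vq)}=b^k\prod_{j=1}^n\Gamma_j^{k(1/\hat q_j-1/\hat q_{j-1})}
\ls b^k\prod_{j=1}^n|\pi_jB_k|^{1/\hat q_j-1/\hat q_{j-1}}
\sim\prod_{j=1}^n\ell_j(k)^{1/\hat q_j}.
\end{equation}

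\begin{remark}\label{2r1}
\begin{enumerate}
\item[(i)] We have $\sum_j\gamma_j=1$. Since $\varrho^kB_0\subset B_k$ for $k\ge0$, we have
$\ell_j(k)\gs\varrho^k$, and so $\gamma_j>0$. Thus $1\le\kappa_A(\vq)\le1/\min\{1,q_-\}$, and the
second inequality is strict if and only if $q_-<\min\{1,q_1\}$.
\item[(ii)] If $A$ is upper triangular, then $\gamma_j=\log_b|A_{jj}|$. In particular,
$\gamma_j=a_j/\nu$ for $A=\diag(2^{a_1},\ldots,2^{a_n})$. In general the eigenvalues alone do not
determine the index: $(\gamma_1,\gamma_2)$ equals $(\frac23,\frac13)$ for $\diag(4,2)$ and
$(\frac13,\frac23)$ for $\left(\begin{smallmatrix}4&0\\1&2\end{smallmatrix}\right)$.
\end{enumerate}
\end{remark}

The family $\fb_j:=\{\pi_jB:\ B\in\fb\}$ consists of the translates of a nested, doubling sequence
of symmetric ellipsoids. These are the balls of a space of homogeneous type on $\rr^{n-j+1}$. Let
$\cm_j$ be the uncentered maximal operator and $A_u(\fb_j)$ the Muckenhoupt classes of this family,
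and let $\cm:=\cm_1$. Recall (see \cite{c76,st89}) that $\cm_j$ is bounded on $L^u(w)$ if
$u\in(1,\infty)$ and $w\in A_u(\fb_j)$, and is of weak type $(1,1)$ with respect to $w$ if
$w\in A_1(\fb_j)$. The bounds are controlled by the Muckenhoupt constant of $w$. By \eqref{2e2},
\begin{equation}\label{2e4}
A_u(\fb_j)\subset A_u(\fb_i)\qquad\text{for }i\le j\text{ and }u\in[1,\infty),
\end{equation}
with control of the constants. If $\cm_j$ is bounded on a Banach function space $Y$ and
$0\le h\in Y$ is non-zero, then the \emph{Rubio de Francia majorant}
$\cR h:=\sum_{i\ge0}(2\|\cm_j\|)^{-i}\cm_j^ih$ satisfies
$$h\le\cR h,\qquad\|\cR h\|_Y\le2\|h\|_Y\qquad\text{and}\qquad\cR h\in A_1(\fb_j),$$
with an $A_1$ constant independent of $h$.

\begin{lemma}\label{2l2}
For any $j$ and $\vt\in(1,\infty)^{n-j+1}$, $\cm_j$ is bounded on $L^{\vt}(\rr^{n-j+1})$. Moreover,
for any $\vt\in(1,\infty)^n$ and $u\in(1,\infty)$,
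$\|\{\sum_i(\cm f_i)^u\}^{1/u}\|_{\vt}\ls\|\{\sum_i|f_i|^u\}^{1/u}\|_{\vt}$.
\end{lemma}

\begin{proof}
Suppose that the first assertion holds for some $j$ and all $\vt$. Let $u\in(1,\infty)$, and let
$F,G\ge0$ satisfy $\int G^uw\ls\int F^uw$ for all $w\in A_u(\fb_j)$, with a constant controlled by
that of $w$. We claim that $\|G\|_{\vt}\ls\|F\|_{\vt}$. Let $\|F\|_{\vt}=1$, $H\ge0$ and
$\|H\|_{\vt\,'}=1$. Form $\cR F$ in $L^{\vt}$ and $\cR H$ in $L^{\vt\,'}$. Then
$w:=(\cR F)^{1-u}\cR H\in A_u(\fb_j)$, and
$$\int GH\le\left(\int G^uw\right)^{1/u}\left(\int\cR F\,\cR H\right)^{1/u'}\ls\int\cR F\,\cR H\le4.$$
This proves the claim.

The first assertion is classical for $j=n$. To pass from $j$ to $j-1$, let $u$ be the exponent of
$x_{j-1}$. Apply the claim to $F:=\|f\|_{L^u(dx_{j-1})}$ and $G:=\|\cm_{j-1}f\|_{L^u(dx_{j-1})}$; its
hypothesis holds by \eqref{2e4}. The second assertion is the claim with $j=1$,
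$F:=\{\sum_i|f_i|^u\}^{1/u}$ and $G:=\{\sum_i(\cm f_i)^u\}^{1/u}$.
\end{proof}

\begin{definition}
For $f\in\cs'(\rn)$, $\varphi\in\cs(\rn)$ and $N\in\nn$, let
$M_\varphi^0(f):=\sup_{k\in\zz}|f*\varphi_k|$ and
$$M_N(f)(x):=\sup_{\psi}\sup_{k\in\zz}\sup_{y\in x+B_k}|f*\psi_k(y)|,$$
where $\psi$ runs over the Schwartz functions with $\max\{1,\rho^N\}|\partial^\alpha\psi|\le1$ for
$|\alpha|\le N$. For $\vp\in(0,\infty)^n$ and a fixed, sufficiently large $N$, the \emph{anisotropic
mixed-norm Hardy space} $\vh$ consists of all $f\in\cs'(\rn)$ with
$\|f\|_{\vh}:=\|M_N(f)\|_{\vp}<\infty$.
\end{definition}

Clearly $M_\varphi^0(f)\le C_\varphi M_N(f)$ for every $\varphi\in\cs(\rn)$. We quote two facts from
\cite[Sections 3 and 4]{hlyy20}; see also \cite{wyy} and, for diagonal dilations, \cite{cgn17,hlyy}.
The atomic spaces are recalled in Definition \ref{3d1} below.

\begin{lemma}\label{2l3}
Let $\vp\in(0,\infty)^n$.
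\begin{enumerate}
\item[\rm(i)] If $\Phi\in\cs(\rn)$ and $\int\Phi\ne0$, then
$\|M_N(f)\|_{\vp}\sim\|M_\Phi^0(f)\|_{\vp}$ for all $f\in\cs'(\rn)$.
\item[\rm(ii)] If $\theta\in(0,\min\{1,p_-\})$ and $s$ is sufficiently large, then $\vh$ embeds
continuously into $H_A^{\vp,\infty,s}(\rn)$.
\end{enumerate}
\end{lemma}

\begin{remark}
The proofs in \cite{hlyy20} rest on the case $j=1$ of Lemma \ref{2l2}, which is derived there by
dominating $\cm$ by the iterated one-dimensional maximal operator. This domination can fail for
non-diagonal $A$. For instance, let $A$ be $\diag(2,4)$ conjugated by the rotation through $\pi/4$.
Near the tips of $B_k$, $k\to\infty$, one has $\cm\chi_{B_0}\gs8^{-k}$, while the iterated maximal
function is $\ls16^{-k}$. Lemma \ref{2l2} supplies the required inequalities for all dilations. It
also shows that $\lv$ satisfies the hypotheses of \cite{wyy,lyy}.
\end{remark}

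\section{Sharp atomic characterizations of $\vh$\label{s3}}

We use the atoms of \cite{hlyy,hlyy20}, but without any a priori restriction on $r$ and $s$.

\begin{definition}\label{3d1}
Let $\vp\in(0,\infty)^n$, $r\in[1,\infty]$, $s\in\zz_+$, and fix $\theta\in(0,\min\{1,p_-\}]$. A
\emph{$(\vp,r,s)$-atom} is a function $a$ that vanishes outside some $D\in\fb$ and satisfies
$$\|a\|_{L^r}\le\frac{|D|^{1/r}}{\|\chi_D\|_{\vp}}\qquad\text{and}\qquad
\int a(x)x^\alpha\,dx=0\quad\text{for }|\alpha|\le s.$$
The space $\vah$ consists of all sums $f=\sum_i\lambda_ia_i$, convergent in $\cs'(\rn)$, of multiples
of atoms $a_i$ with balls $D_i$ for which
\begin{equation}\label{3e1}
\left\|\left\{\sum_i\left[\frac{|\lambda_i|\chi_{D_i}}{\|\chi_{D_i}\|_{\vp}}\right]^\theta
\right\}^{1/\theta}\right\|_{\vp}
\end{equation}
is finite. We call \eqref{3e1} the \emph{size} of the decomposition. The infimum of the sizes is
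$\|f\|_{\vah}$.
\end{definition}

All our strong type upper bounds come from the following lemma.

\begin{lemma}\label{3l1}
Let $\vq\in(0,\infty)^n$, $\tau>\kappa_A(\vq)$ and $r\in(\max\{1,q_+\},\infty]$. For any non-zero
$0\le F\in L^{\vq}(\rn)$, there is a family $\mathcal W$ of weights with the following properties,
where the constants do not depend on $F$.
\begin{enumerate}
\item[\rm(i)] $\int FW\ls\|F\|_{\vq}$ for all $W\in\mathcal W$.
\item[\rm(ii)] $\|G\|_{\vq}\ls\sup_{W\in\mathcal W}\int GW$ for all measurable $G\ge0$.
\item[\rm(iii)] If $W\in\mathcal W$, $B\in\fb$, $m\in\zz_+$, $u\ge0$ and
$\|u\|_{L^r(B^{(m)})}\le|B^{(m)}|^{1/r}$, then $\int_{B^{(m)}}uW\ls b^{m\tau}W(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: factorization of $F$.} After adding a small Gaussian and normalizing, we may assume
$F>0$ and $\|F\|_{\vq}=1$. The function $F_l:=(\cn_{l-1}^{\vq}F/\cn_l^{\vq}F)^{q_l}$ depends only on
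$(x_l,\ldots,x_n)$. Almost everywhere, $\int F_l\,dx_l=1$ and $F=\prod_lF_l^{1/q_l}$.

For $\varepsilon>0$, let
$$\alpha_1:=\frac1{\hat q_1}-1+\varepsilon,\qquad
\alpha_j:=\frac1{\hat q_j}-\frac1{\hat q_{j-1}}\quad(j\ge2),\qquad
\beta_l:=\sum_{j\le l}\alpha_j=\frac1{\hat q_l}-1+\varepsilon.$$
All $\alpha_j$ are non-negative. Fix $\varepsilon$ with $\kappa_A(\vq)+\varepsilon(1+\beta_n)\le\tau$.
Since $1/q_l-1/\max\{1,q_l\}<\beta_l$, we can choose $z_l\in(\max\{1,q_l\},r)$ with
$0<1/q_l-1/z_l<\beta_l$. Define $t_l\in(1,\infty)$ by
\begin{equation}\label{3e2}
\frac1{q_l}=\frac1{z_l}+\frac{\beta_l}{t_l}.
\end{equation}
Let $h_0:=\prod_lF_l^{1/z_l}$ and $h_j:=\prod_{l\ge j}F_l^{1/t_l}$ for $j\ge1$. Then
$\|h_0\|_{\vec z}=1$, $h_j$ has norm $1$ in $Y_j:=L^{(t_j,\ldots,t_n)}(\rr^{n-j+1})$, and
$F=h_0\prod_{j\ge1}h_j^{\alpha_j}$.

\emph{Step 2: the weights.} By Lemma \ref{2l2}, we can form the majorants
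$w_j:=\cR h_j\in A_1(\fb_j)$ in $Y_j$. Put $U:=\prod_{j\ge1}w_j^{\alpha_j}$. For $H\ge0$ with
$\|H\|_{\vec z\,'}=1$, let $w_0:=[\cR(H^{r'})]^{1/r'}$. Here the majorant is formed with $\cm$ in
$L^{\vec z\,'/r'}(\rn)$, which is possible because $1<z_l<r$. Let $\mathcal W$ consist of all the
weights $W:=w_0/U$ obtained in this way.

Since $F/U\le h_0$, we have $\int FW\le\|w_0\|_{\vec z\,'}\le2$, which is (i). By \eqref{3e2}, the
H\"older inequality and duality,
$$\|G\|_{\vq}\le\|G/U\|_{\vec z}\prod_{j\ge1}\|w_j\|_{Y_j}^{\alpha_j}
\ls\sup_H\int\frac{GH}U\le\sup_{W\in\mathcal W}\int GW,$$
which is (ii).

\emph{Step 3: proof of (iii).} Let $j\ge1$. By \eqref{2e2}, Lemma \ref{2l1} and the $A_1$ condition,
for almost every $x\in B^{(m)}$,
$$\av_Bw_j\ls\av_{\pi_jB}w_j\ls|\pi_jB_m|\av_{\pi_jB^{(m)}}w_j\ls|\pi_jB_m|\,w_j(x).$$
The function $(y_1,\ldots,y_n)\mapsto\prod_jy_j^{-\alpha_j}$ is convex on $(0,\infty)^n$. Hence the
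Jensen inequality gives, for almost every $x\in B^{(m)}$,
$$\frac1{U(x)}\ls\prod_j|\pi_jB_m|^{\alpha_j}\prod_j(\av_Bw_j)^{-\alpha_j}
\le\prod_j|\pi_jB_m|^{\alpha_j}\av_B\frac1U.$$
Since $w_0^{r'}\in A_1(\fb)$, the H\"older inequality gives
$\int_{B^{(m)}}uw_0\ls b^m|B|\einf_Bw_0$. Therefore
$$\int_{B^{(m)}}uW\ls b^m\prod_j|\pi_jB_m|^{\alpha_j}\,W(B).$$
Finally, by Lemma \ref{2l1} and the identity in \eqref{2e3},
$b^m\prod_j|\pi_jB_m|^{\alpha_j}\ls b^{m[\kappa_A(\vq)+\varepsilon+\varepsilon\beta_n]}\le b^{m\tau}$.
\end{proof}

Let $c_i\ge0$, $D_i\in\fb$, and let $u_i\ge0$ vanish outside $D_i^{(m)}$ and satisfy
$\|u_i\|_{L^r}\le|D_i^{(m)}|^{1/r}$. With $\vq$, $\tau$ and $r$ as in Lemma \ref{3l1}, the choice
$F:=\sum_ic_i\chi_{D_i}$ gives
\begin{equation}\label{3e3}
\left\|\sum_ic_iu_i\right\|_{\vq}\ls b^{m\tau}\left\|\sum_ic_i\chi_{D_i}\right\|_{\vq}.
\end{equation}

We turn to the lower bounds. Fix $L>0$, and let $\LL:=L\zz^n$ and $Q:=[-L/2,L/2)^n$. For
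$c:\LL\to[0,\infty)$, put $\wz c:=\sum_{z\in\LL}c_z\chi_{z+Q}$. We write $\delta_0$ for the sequence
$\chi_{\{0\}}$.

\begin{definition}
A \emph{pair} $(c,v)$ consists of a non-zero, finitely supported $c:\LL\to[0,\infty)$ and a bounded
measurable function $v\ge0$ with bounded support. A class $\cc$ of pairs is \emph{stable} if it is
invariant under translations by $\LL$ and, whenever $(c,v),(c',v')\in\cc$,
$$\left(c+c'(\cdot-z),\,v+v'(\cdot-z)\right)\in\cc\qquad\text{for all sufficiently large }z\in\LL.$$
We put $R_{\vq}(\cc):=\sup_{(c,v)\in\cc}\|v\|_{\vq}/\|\wz c\|_{\vq}$.
\end{definition}

\begin{lemma}\label{3l2}
Let $\cc$ be stable, $\vq\in(0,\infty)^n$ and $1\le i\le j\le n$. Let $\vt$ be obtained from $\vq$ by
replacing $q_l$ with $\min\{q_i,\ldots,q_l\}$ for $i\le l\le j$. Then, for any $(c,v)\in\cc$, there
are $(c',v')\in\cc$ and $\beta>0$ such that, pointwise,
$$\cn_j^{\vq}\wz{c'}\le\beta\,\cn_j^{\vt}\wz c\qquad\text{and}\qquad
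\cn_j^{\vq}v'\ge C^{-1}\beta\,\cn_j^{\vt}v,$$
where $C$ depends only on $\vq$. In particular, if $j=n$, then $R_{\vt}(\cc)\le CR_{\vq}(\cc)$.
\end{lemma}

\begin{proof}
First let $(i,j)=(l,l+1)$. We may assume $q_{l+1}>q_l$, so that $t_{l+1}=q_l$. Take $m\in\nn$ such
that $\wz c$ and $v$ vanish for $|x_{l+1}|>mL/2$. Let $(c',v')$ be the sum of the translates of
$(c,v)$ by
$$L(M_he_l+he_{l+1}),\qquad h=1,\ldots,m.$$
Choose the integers $M_h$ to increase so fast that $(c',v')\in\cc$ and the supports of the translates
have disjoint projections on the $x_l$-axis. Then
$$\left(\cn_l^{\vq}v'\right)^{q_l}(x_{l+1},\cdot)
=\sum_{h=1}^m\left(\cn_l^{\vq}v\right)^{q_l}(x_{l+1}-hL,\cdot),$$
and the same identity holds for $\wz{c'}$ and $\wz c$. Both sums vanish for $x_{l+1}$ outside an
interval of length $2mL$.

As a function of $x_{l+1}$, $\cn_l^{\vq}\wz c$ is constant on consecutive intervals of length $L$.
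Hence $\cn_l^{\vq}\wz{c'}\le L^{-1/q_l}\cn_{l+1}^{\vt}\wz c$. This gives the first inequality with
$\beta:=(2mL)^{1/q_{l+1}}L^{-1/q_l}$. By the H\"older inequality in $x_{l+1}$,
$$m^{1/q_l}\cn_{l+1}^{\vt}v=\cn_{l+1}^{\vt}v'\le(2mL)^{1/q_l-1/q_{l+1}}\cn_{l+1}^{\vq}v',$$
which is the second inequality with $C=2^{1/q_l}$. Both inequalities persist when further norms are
taken in $x_{l+2},x_{l+3},\ldots$.

In general, $\vt$ is obtained from $\vq$ by the elementary replacements for $l=i,\ldots,j-1$, in this
order. Applying the corresponding constructions in the reverse order proves the lemma.
\end{proof}

Suppose that $q_-<1$. Let $d\in\{0,\ldots,n-1\}$ be the largest integer such that $q_i\ge1$ for all
$i\le d$, and put
\begin{equation}\label{3e4}
V:=\rr^d\times\{0\}^{n-d}\qquad\text{and}\qquad\Lambda_k:=\LL\cap V\cap B_k.
\end{equation}

\begin{lemma}\label{3l3}
Let $\cc$ be stable and $q:=q_-<1$.
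\begin{enumerate}
\item[\rm(i)] If $q_1=q$, then $R_{\vq}(\cc)\gs R_{(q,\ldots,q)}(\cc)$.
\item[\rm(ii)] Suppose that $\vq$ is not initially minimal and that, for some $C_0>0$ and all large
$k$,
\begin{equation}\label{3e5}
\left(C_0b^{k\kappa_A(\vq)}(\sharp\Lambda_k)^{-1}\chi_{\Lambda_k},\ \chi_{B_k}\right)\in\cc.
\end{equation}
Then $R_{\vq}(\cc)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{3l2} with $i=1$ and $j=n$. To prove (ii), choose $j\ge2$ with $q_j=q<q_{j-1}$.
Then $d\le j-1$. Let $\vt:=(q_1,\ldots,q_{j-1},q,\ldots,q)$. By Lemma \ref{3l2}, applied to the
indices from $j$ to $n$, it suffices to show that $R_{\vt}(\cc)=\infty$.

\emph{Step 1: one scale.} Let $k$ be so large that \eqref{3e5} holds and $Q\subset\frac12B_k$. Then
$$V\cap\tfrac12B_k\subset\Lambda_k+(Q\cap V)\subset V\cap2B_k.$$
Upper triangular matrices preserve $V$. Hence
$$\sharp\Lambda_k\gs\prod_{i\le d}\ell_i(k)\qquad\text{and}\qquad
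\cn_{j-1}^{\vq^{\,*}}\chi_{\Lambda_k+Q}\ls\prod_{i\le d}\ell_i(k)^{1/q_i^*}\chi_{\pi_jQ}.$$
Note that $\hat q_i=1$ for $i\le d$, $\hat q_i=q_i^*$ for $i>d$, and $q_i^*=q$ for $i\ge j$. By
\eqref{2e3} and \eqref{2e1}, the pair $(c,v)$ in \eqref{3e5} therefore satisfies
$$\cn_{j-1}^{\vq^{\,*}}\wz c\ls\prod_{i<j}\ell_i(k)^{1/q_i^*}\,|\pi_jB_k|^{1/q}\chi_{\pi_jQ}
\qquad\text{and}\qquad
\cn_{j-1}^{\vq^{\,*}}v\gs\prod_{i<j}\ell_i(k)^{1/q_i^*}\,\chi_{\frac12\pi_jB_k}.$$
Apply Lemma \ref{3l2} to the indices from $1$ to $j-1$. We obtain $(c^k,v^k)\in\cc$ and $\sigma_k>0$
such that, with constants independent of $k$,
$$\cn_{j-1}^{\vq}\wz{c^k}\ls\sigma_k\chi_{\pi_jQ}\qquad\text{and}\qquad
\cn_{j-1}^{\vq}v^k\gs\sigma_k|\pi_jB_k|^{-1/q}\chi_{\frac12\pi_jB_k}.$$

\emph{Step 2: many scales.} Take $J$ consecutive large values of $k$, and let $\sigma$ be the largest
of the corresponding $\sigma_k$. For each of these $k$, take
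$\lceil(\sigma/\sigma_k)^{q_{j-1}}\rceil$ copies of $(c^k,v^k)$. Translate all the copies far apart
along $e_{j-1}$ and add them. This gives $(c,v)\in\cc$. The quantity $(\cn_{j-1}^{\vq})^{q_{j-1}}$ is
additive over the copies, so
$$\cn_{j-1}^{\vq}\wz c\ls\sigma J^{1/q_{j-1}}\chi_{\pi_jQ}\qquad\text{and}\qquad
\cn_{j-1}^{\vq}v\gs\sigma\max_k|\pi_jB_k|^{-1/q}\chi_{\frac12\pi_jB_k}.$$
The sets $\frac12(\pi_jB_k\setminus\pi_jB_{k-1})$ are disjoint and have measure $\gs|\pi_jB_k|$.
Taking $L^q$ quasi-norms in $(x_j,\ldots,x_n)$, we get $R_{\vt}(\cc)\gs J^{1/q-1/q_{j-1}}$. Letting
$J\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{3l4}
Let $\varphi\in C_c^\infty(\rn)$. Suppose that $\|M_\varphi^0(f)\|_{\vp}$ is unbounded as $f$ runs
over the finite linear combinations of $(\vp,r,s)$-atoms of size at most $1$. Then
$\vah\not\subset\vh$.
\end{lemma}

\begin{proof}
By monotone convergence, there are finite combinations $f_i$ of size at most $2^{-i}$ and
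$m_i\in\nn$ such that $v_i:=\max_{|k|\le m_i}|f_i*\varphi_k|$ satisfies $\|v_i\|_{\vp}>i$. All $f_i$
and $v_i$ have compact support. Choose points $z_i$ inductively, tending to infinity so fast that the
atomic series $f:=\sum_if_i(\cdot-z_i)$ converges absolutely in $\cs'(\rn)$ and that, for $i'\ne i$
and $|k|\le m_i$, the function $f_{i'}(\cdot-z_{i'})*\varphi_k$ vanishes on the support of
$v_i(\cdot-z_i)$. The $\theta$-th power of the size is subadditive, so $f\in\vah$. Since
$M_\varphi^0(f)\ge v_i(\cdot-z_i)$ for all $i$, we have $f\notin\vh$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{3t1}
Let $A$ be a dilation, $\vp\in(0,\infty)^n$, $\theta\in(0,\min\{1,p_-\}]$, $r\in[1,\infty]$ and
$s\in\zz_+$. If
\begin{equation}\label{3e6}
r>p_+\qquad\text{and}\qquad s\ge\left\lfloor[\kappa_A(\vp)-1]\frac{\ln b}{\ln\mu}\right\rfloor,
\end{equation}
then $\vh=\vah$ with equivalent quasi-norms. Otherwise $\vh\subsetneqq\vah$.
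\end{theorem}

\begin{remark}\label{3r1}
Let $A=\diag(2^{a_1},\ldots,2^{a_n})$ with $a_j\ge1$. Then $\vh=H_{\va}^{\vp}(\rn)$ by
\cite[Section 6]{hlyy20}. Each anisotropic ball of \cite{hlyy} lies between some $D\in\fb$ and
$D^{(m)}$, with $m$ fixed, and conversely. By \eqref{3e3} with $\vq=\vp/\theta$, the two families of
balls give the same atomic spaces. Thus \eqref{3e6} becomes the first two conditions in \eqref{1e2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{3t1}]
Decreasing $r$ or $s$, or increasing $\theta$, enlarges the atomic space. Hence Lemma \ref{2l3}(ii)
shows that $\vh$ always embeds continuously into $\vah$. Put $\kappa:=\kappa_A(\vp)$. The condition
on $s$ in \eqref{3e6} is equivalent to $b\mu^{s+1}>b^\kappa$.

\emph{Step 1: sufficiency of \eqref{3e6}.} Choose $\kappa<\tau<\sigma<1+(s+1)\log_b\mu$ and
$\Phi\in C_c^\infty(B_0)$ with $\int\Phi=1$. Let $u$ vanish outside $D=x_0+B_k$, have vanishing
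moments up to order $s$, and satisfy $\|u\|_{L^r}\le|D|^{1/r}$. Let $m>\omega$ and
$x\in D^{(m)}\setminus D^{(m-1)}$. If $u*\Phi_l(x)\ne0$, then $x-x_0\in B_{\max\{k,l\}+\omega}$, and
so $l\ge k+m-\omega$. Subtracting the Taylor polynomial of order $s$ of $\Phi$ at $A^{-l}(x-x_0)$, we
get
$$|u*\Phi_l(x)|\ls b^{k-l}\|A^{k-l}\|^{s+1}\ls b^{(k-l)\sigma}\ls b^{-m\sigma},$$
because $A^{-1}$ has spectral radius $1/\mu$. Thus
$$M_\Phi^0(u)\ls\cm(u)\chi_{D^{(\omega)}}+\sum_{m>\omega}b^{-m\sigma}\chi_{D^{(m)}}.$$

Now let $f=\sum_i\lambda_ia_i$ be a decomposition of size $E$. Put
$c_i:=|\lambda_i|/\|\chi_{D_i}\|_{\vp}$ and $u_i:=\|\chi_{D_i}\|_{\vp}\,a_i$. Then
$$M_\Phi^0(f)\ls\sum_ic_i\cm(u_i)\chi_{D_i^{(\omega)}}
+\sum_{m>\omega}b^{-m\sigma}\sum_ic_i\chi_{D_i^{(m)}}=:\mathrm I+\mathrm{II}.$$
By \eqref{3e3} with $\vq=\vp$ and the exponent $\infty$ in place of $r$,
$$\|\mathrm{II}\|_{\vp}^\theta\ls\sum_{m>\omega}b^{m(\tau-\sigma)\theta}
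\left\|\sum_ic_i\chi_{D_i}\right\|_{\vp}^\theta\ls E^\theta.$$
Choose $t\in(p_+,r)$. Then $\av_{D_i^{(\omega)}}[\cm(u_i)]^t\ls1$. This follows from the $L^r$
boundedness of $\cm$ if $r>1$, and from the Kolmogorov inequality if $r=1$. We apply \eqref{3e3} with
$\vq=\vp/\theta$ and the exponent $t/\theta>p_+/\theta\ge1$, and obtain
$$\|\mathrm I\|_{\vp}^\theta\le
\left\|\sum_ic_i^\theta[\cm(u_i)]^\theta\chi_{D_i^{(\omega)}}\right\|_{\vp/\theta}
\ls\left\|\sum_ic_i^\theta\chi_{D_i}\right\|_{\vp/\theta}=E^\theta.$$
By Lemma \ref{2l3}(i), $\|f\|_{\vh}\ls E$.

\emph{Step 2: necessity of the condition on $s$.} Suppose that $b\mu^{s+1}\le b^\kappa$. Then
$\kappa>1$, and so $p_-<1$. Take $\xi\in\mathbb C^n\setminus\{0\}$ with $A^{\mathsf T}\xi=\zeta\xi$
and $|\zeta|=\mu$. The polynomial $P(x):=(\sum_l\xi_lx_l)^{s+1}$ satisfies
$P(A^{-k}x)=\zeta^{-k(s+1)}P(x)$. Let $a:=\partial_l^{s+1}\eta$, where $\xi_l\ne0$,
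$\eta\in C_c^\infty(B_0)$ and $\int\eta=1$. Then $a$ has vanishing moments up to order $s$, and
$\int aP\ne0$. Let $\varphi\in C_c^\infty(\rn)$ equal $P$ on $3B_0$, and fix $L$ with $B_0\subset Q$.

For finitely supported $c$, the function $f_c:=\sum_zc_za(\cdot-z)$ is a combination of atoms of
size $\ls\|\wz c\|_{\vp}$. Let $\cc$ be the class of pairs $(c,v)$ such that
$v\le\max_{|k|\le m}|f_c*\varphi_k|$ for some $m$. It is stable because $a$ and $\varphi$ have
compact support. By Lemma \ref{3l4}, it suffices to show that $R_{\vp}(\cc)=\infty$.

Let $k\ge0$, let $c$ be supported in $B_k$, and let $x\in B_k$. Then
$$f_c*\varphi_k(x)=b^{-k}\sum_zc_z\int a(y)P\left(A^{-k}(x-z-y)\right)dy
=b^{-k}\left(-\zeta^{-k}\right)^{s+1}\sum_zc_z\int aP.$$
Hence $|f_c*\varphi_k|\gs b^{-k\kappa}\sum_zc_z$ on $B_k$, and \eqref{3e5} holds with $\vq=\vp$. If
$p_1>p_-$, then Lemma \ref{3l3}(ii) applies. If $p_1=p_-$, then $\kappa=1/p_-$, and $\cc$ contains
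$(C_0\delta_0,\max_{0\le k\le m}b^{-k/p_-}\chi_{B_k})$ for every $m$. The $L^{p_-}$ quasi-norm of the
second component is $\gs m^{1/p_-}$, so Lemma \ref{3l3}(i) applies.

\emph{Step 3: necessity of the condition on $r$.} Suppose that $1\le r\le p_+$. By monotonicity in
$r$, we may assume $r=p_+=p_j$. Let $I:=[-1,1]^n$ and $h_k:=\sup_{x\in B_k}|x_j|$, so that
$\varrho h_k\le h_{k+1}\ls h_k$. Under the normalized Lebesgue measure on $x+B_k$, the $j$-th
coordinate has the density
\begin{equation}\label{3e7}
t\mapsto C_nh_k^{-1}\left[1-(t-x_j)^2/h_k^2\right]_+^{(n-1)/2}\chi_{\{|t-x_j|<h_k\}}.
\end{equation}
Fix $\varphi\in C_c^\infty(\rn)$ with $\varphi\ge\chi_{B_0}$.

Let first $r=1$. Put $u(t):=|t|^{-1}(\ln|t|)^{-2}\chi_{\{|t|<1/2\}}$. For a suitable real polynomial
$P$, the function $f(x):=[u(x_j)-P(x)]\chi_I(x)$ is a multiple of a $(\vp,1,s)$-atom. Let
$x\in\frac12I$ with $|x_j|>0$ small, and take the least $k$ with $h_k\ge4|x_j|$. Then
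$x+B_k\subset I$ and, by \eqref{3e7},
$$f*\varphi_k(x)\ge\frac{C^{-1}}{|x_j|}\int_{|t|<|x_j|}u(t)\,dt-C
=\frac{2C^{-1}}{|x_j|\ln(1/|x_j|)}-C.$$
Since $p_j=1$, it follows that $M_\varphi^0(f)\notin\lv$.

Now let $r>1$. Fix $J\in\nn$ and $\Sigma:=I\cap\{x_j=0\}$. Take a non-zero
$\eta\in C_c^\infty((-\frac12,\frac12)^n)$ with vanishing moments up to order $s$, and
$\delta\in(0,1)$ with $\delta I\subset B_{-J}$. Put
$$g:=\delta^{-1/r}\sum_{z\in\Sigma\cap\delta\zz^n}\eta\left(\frac{\cdot-z}\delta\right).$$
Since $p_j=r$, we have $\|g\|_{\vp}\sim1$.

For each $k\in\{-J,\ldots,-1\}$, choose a maximal set of points $y\in\Sigma$ for which the balls
$y+B_k$ are disjoint. The balls $y+B_{k+\omega}$ cover $\Sigma$. The balls $D=y+B_{k+2\omega}$ have
bounded overlap and lie in $CI\cap\{|x_j|<Ch_k\}$. Assign each $z$ to one $y$ with
$z\in y+B_{k+\omega}$. This splits $g$ into pieces $g_D$, supported in $D$, with vanishing moments up
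to order $s$. By \eqref{3e7},
$$\|g_D\|_{L^r}^r\ls\delta^{-1}|D\cap\{|x_j|<\delta\}|\ls|D|/h_k.$$
Adding these $J$ decompositions of $g$, we obtain a decomposition of $Jg$ whose size is at most a
constant times
$$\left\|\left\{\sum_{k=-J}^{-1}h_k^{-\theta/r}\chi_{CI\cap\{|x_j|<Ch_k\}}\right\}^{1/\theta}\right\|_{\vp}
\ls\left\|\max\{|x_j|,h_{-J}\}^{-1/r}\chi_{CI}\right\|_{\vp}\ls J^{1/r}.$$
On the other hand, $M_\varphi^0(Jg)\ge J|g|$, so $\|M_\varphi^0(Jg)\|_{\vp}\gs J$. Since $r>1$ and
$J$ is arbitrary, Lemma \ref{3l4} applies. The proof of Theorem \ref{3t1} is complete.
\end{proof}

\section{Sharp Littlewood--Paley function characterizations of $\vh$\label{s4}}

Let $\phi\in\cs(\rn)$, $\lambda\in(0,\infty)$ and $K_\lambda:=(1+\rho)^{-\lambda}$. The \emph{Lusin
area function} and the \emph{$g_\lambda^*$-function} of $f\in\cs'(\rn)$ are
\begin{align*}
S(f)(x)&:=\left\{\sum_{k\in\zz}b^{-k}\int_{x+B_k}|f*\phi_k(y)|^2\,dy\right\}^{1/2},\\
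g_\lambda^*(f)(x)&:=\left\{\sum_{k\in\zz}b^{-k}\int_\rn K_\lambda\left(A^{-k}(x-y)\right)
|f*\phi_k(y)|^2\,dy\right\}^{1/2}.
\end{align*}
Let $\cs_0'(\rn)$ be the set of all $f\in\cs'(\rn)$ such that $f*\psi_k\to0$ in $\cs'(\rn)$, as
$k\to\infty$, for every $\psi\in\cs(\rn)$. We call $\phi$ \emph{admissible} if it gives the Lusin area
function characterization, that is, if
$$\vh=\{f\in\cs_0'(\rn):\ S(f)\in\lv\}\qquad\text{and}\qquad\|f\|_{\vh}\sim\|S(f)\|_{\vp}.$$
The kernels used in \cite[Section 6]{hlyy20} and \cite{lyy} are admissible. So are, for diagonal
dilations, those of \cite[Theorem 4.1]{hlyy}; see also \cite{hy21}. We need no other property of
$\phi$.

\begin{theorem}\label{4t1}
Let $A$ be a dilation, $\vp\in(0,\infty)^n$, $\phi$ be admissible and
$$\lambda_c:=\kappa_A(\vp/2)=\sum_{j=1}^n\frac{2\gamma_j}{\min\{2,p_1,\ldots,p_j\}}.$$
\begin{enumerate}
\item[\rm(i)] If $\lambda>\lambda_c$, then $f\in\vh$ if and only if $f\in\cs_0'(\rn)$ and
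$g_\lambda^*(f)\in\lv$. In this case $\|f\|_{\vh}\sim\|g_\lambda^*(f)\|_{\vp}$.
\item[\rm(ii)] If $\lambda\le\lambda_c$, then there is an $f\in\vh$ with $g_\lambda^*(f)\notin\lv$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{4t2}
Let $A$, $\vp$, $\phi$ and $\lambda_c$ be as in Theorem \ref{4t1}, and let $\lambda\le\lambda_c$. If
$\lambda=\lambda_c$, $p_-<2$ and $\vp$ is initially minimal, then $g_\lambda^*$ is bounded from $\vh$
to $WL^{\vp}(\rn)$. In every other case, there is an $f\in\vh$ with
$g_\lambda^*(f)\notin WL^{\vp}(\rn)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] For $A=\diag(2^{a_1},\ldots,2^{a_n})$, $g_\lambda^*$ is pointwise comparable to the
function used in \cite{hlyy}, and $\lambda>\lambda_c$ is the third condition in \eqref{1e2}.
\item[(ii)] The value of $\lambda_c$ does not decide the endpoint. If $p<\min\{2,q\}$, then
$\lambda_c=2/p$ for both $\vp=(p,p,q)$ and $\vp=(p,q,p)$. The weak type estimate holds in the first
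case and fails in the second.
\end{enumerate}
\end{remark}

To prove these theorems, we need three lemmas. For a sequence $\mathbf F=\{F_k\}_{k\in\zz}$ of
non-negative measurable functions, let
$$\mathcal A\mathbf F(x):=\sum_kb^{-k}\int_{x+B_k}F_k(y)\,dy,\qquad
\mathcal G_\lambda\mathbf F(x):=\sum_kb^{-k}\int_\rn K_\lambda\left(A^{-k}(x-y)\right)F_k(y)\,dy.$$

\begin{lemma}\label{4l1}
Let $\vq\in(0,\infty)^n$.
\begin{enumerate}
\item[\rm(i)] If $\lambda>\kappa_A(\vq)$, then
$\|\mathcal G_\lambda\mathbf F\|_{\vq}\ls\|\mathcal A\mathbf F\|_{\vq}$.
\item[\rm(ii)] If $q:=q_-<1$ and $\vq$ is initially minimal, so that $\kappa_A(\vq)=1/q$, then
$\|\mathcal G_{1/q}\mathbf F\|_{WL^{\vq}}\ls\|\mathcal A\mathbf F\|_{\vq}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $0<\|\mathcal A\mathbf F\|_{\vq}<\infty$. We use the estimate
\begin{equation}\label{4e1}
K_\lambda\left(A^{-k}(x-y)\right)\ls\sum_{m\ge0}b^{-m\lambda}\chi_{y+B_{k+m}}(x).
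\end{equation}

For (i), apply Lemma \ref{3l1} with $F:=\mathcal A\mathbf F$, $r:=\infty$ and
$\tau\in(\kappa_A(\vq),\lambda)$. For $W\in\mathcal W$, \eqref{4e1} and Lemma \ref{3l1}(iii) give
$$\int(\mathcal G_\lambda\mathbf F)W
\ls\sum_{m\ge0}b^{m(\tau-\lambda)}\sum_kb^{-k}\int F_k(y)W(y+B_k)\,dy
\sim\int(\mathcal A\mathbf F)W.$$
Now (i) follows from (i) and (ii) of Lemma \ref{3l1}.

For (ii), choose $h\ge\mathcal A\mathbf F$ with $h>0$ and
$\|h\|_{\vq}\le2\|\mathcal A\mathbf F\|_{\vq}$. Let $E:=\{\mathcal G_{1/q}\mathbf F>1\}$. By
homogeneity, it suffices to prove that $\|\chi_E\|_{\vq}\ls\|h\|_{\vq}$. We first show that
\begin{equation}\label{4e2}
w(E)\ls\int h^qw\qquad\text{for all }w\in A_1(\fb).
\end{equation}
Assume that the right-hand side is finite. The set $\Omega:=\{\cm(h^q)>1\}$ satisfies
$w(\Omega)\ls\int h^qw$. Fix $B=y+B_k$ and put $\beta:=\av_Bh^q$. If $B^{(m)}\not\subset\Omega$, then
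$\beta\le b^m$. Moreover, $w(B^{(m)})\ls b^{k+m}\einf_Bw$. By \eqref{4e1}, $q<1$ and the Jensen
inequality,
\begin{align*}
\int_{\rn\setminus\Omega}K_{1/q}\left(A^{-k}(x-y)\right)w(x)\,dx
&\ls b^k\einf_Bw\sum_{m:\,b^m\ge\beta}b^{m(1-1/q)}\\
&\ls b^k\beta^{1-1/q}\einf_Bw\le\int_Bh^{q-1}w.
\end{align*}
Multiply by $b^{-k}F_k(y)$, integrate in $y$ and sum over $k$. This gives
$$w(E\setminus\Omega)\le\int_{\rn\setminus\Omega}(\mathcal G_{1/q}\mathbf F)w
\ls\int(\mathcal A\mathbf F)h^{q-1}w\le\int h^qw,$$
and \eqref{4e2} follows.

Let $\{j:\ q_j=q\}=\{1,\ldots,d\}$. If $d=n$, take $w=1$ in \eqref{4e2}. Otherwise,
$\vt:=(q_{d+1},\ldots,q_n)/q$ belongs to $(1,\infty)^{n-d}$. Let $H\ge0$ have norm $1$ in
$L^{\vt\,'}(\rr^{n-d})$, and let $w:=\cR H$ be its majorant in this space with respect to
$\cm_{d+1}$. Then $w\in A_1(\fb)$ by \eqref{2e4}. By \eqref{4e2},
$$\int_EH(x_{d+1},\ldots,x_n)\,dx\ls\int h^qw\le2\|h\|_{\vq}^q.$$
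The supremum of the left-hand side over $H$ is $\|\chi_E\|_{\vq}^q$. This proves (ii).
\end{proof}

For $c:\LL\to[0,\infty)$, write $K_\lambda*c:=\sum_{z\in\LL}c_zK_\lambda(\cdot-z)$.

\begin{lemma}\label{4l2}
Let $L>0$, $\vq\in(0,\infty)^n$ and $\lambda\le\kappa_A(\vq)$. Then there is a $c:\LL\to[0,\infty)$
with $\wz c\in L^{\vq}(\rn)$ and $K_\lambda*c\notin L^{\vq}(\rn)$. One can even achieve
$K_\lambda*c\notin WL^{\vq}(\rn)$, unless $\lambda=\kappa_A(\vq)$, $q_-<1$ and $\vq$ is initially
minimal.
\end{lemma}

\begin{proof}
It suffices to show that the relevant quasi-norm of $K_\lambda*c$ is not bounded by a multiple of
$\|\wz c\|_{\vq}$ for finitely supported $c$. Indeed, one can then add sequences $c^i$ with
$\|\wz{c^i}\|_{\vq}\le2^{-i}$ for which $K_\lambda*c^i$ has quasi-norm at least $i$.

Let $\cc_1$ be the class of pairs $(c,v)$ with $v\le K_\lambda*c$. Let $\cc_2$ be its subclass in
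which $v$ is a characteristic function. Both classes are stable. If $R_{\vq}(\cc_1)=\infty$, then the
strong estimate fails, and if $R_{\vq}(\cc_2)=\infty$, then the weak estimate fails.

\emph{Case 1: $q_-\ge1$.} Here $\lambda\le1$. Let $k$ be large and $c:=\chi_{\LL\cap B_{k+\omega}}$.
Then $\|\wz c\|_{\vq}\ls\|\chi_{B_k}\|_{\vq}$, whereas $K_\lambda*c\gs\int_{B_k/2}K_1\gs k$ on $B_k$.
So the weak estimate fails.

\emph{Case 2: $q_-<1$ and $\vq$ is not initially minimal.} For $k\ge0$ and $x,z\in B_k$, we have
$K_\lambda(x-z)\gs b^{-k\lambda}\ge b^{-k\kappa_A(\vq)}$. Hence $\cc_2$ satisfies \eqref{3e5}, and
$R_{\vq}(\cc_2)=\infty$ by Lemma \ref{3l3}(ii).

\emph{Case 3: $q:=q_-<1$ and $\vq$ is initially minimal.} Here $\lambda\le1/q$. The class $\cc_1$
contains $(\delta_0,K_\lambda\chi_{B_k})$, and $\|K_\lambda\chi_{B_k}\|_{L^q}^q\gs k$. The class
$\cc_2$ contains $(C_0b^{k\lambda}\delta_0,\chi_{B_k})$ for $k\ge0$, and
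$\|\chi_{B_k}\|_{L^q}=b^{k/q}$. By Lemma \ref{3l3}(i), $R_{\vq}(\cc_1)=\infty$ and, if
$\lambda<1/q$, also $R_{\vq}(\cc_2)=\infty$.
\end{proof}

\begin{lemma}\label{4l3}
Let $\phi\in\cs(\rn)\setminus\{0\}$, $\lambda>0$ and $\vp\in(0,\infty)^n$. There is an $L>0$ such
that, for any $c:\LL\to[0,\infty)$ with $\wz c\in L^{\vp/2}(\rn)$, some $f\in\vh$ satisfies
$K_\lambda*c\ls[g_\lambda^*(f)]^2$ on $\rn$.
\end{lemma}

\begin{proof}
Take a non-zero $a\in C_c^\infty(B_0)$ with vanishing moments up to an order $s$ as in \eqref{3e6}.
Since $\widehat a$ is real-analytic, $\psi:=a*\phi$ is not identically zero. Choose a bounded,
non-empty open set $E$ on which $|\psi|$ is bounded away from zero. Let
$$m(z):=\sup_{x\in\rn}\frac{K_\lambda(x+z)}{K_\lambda(x)}.$$
This function is even and submultiplicative, and $1\le m\ls(1+\rho)^\lambda$. For $y\in E$, put
$\sigma_y(z):=\psi(y+z)/\psi(y)$ if $z\in\LL\setminus\{0\}$, and $\sigma_y(0):=0$. Since
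$\psi\in\cs(\rn)$, we can fix $L$ so large that $B_0\cup E\subset Q$ and
$\sum_{z\in\LL}|\sigma_y(z)|m(z)\le1/2$ for all $y\in E$. By the Neumann series, $\delta_0+\sigma_y$
has a convolution inverse $\nu_y$ on $\LL$ with $\sum_z|\nu_y(z)|m(z)\le2$.

The sequence $c$ is bounded. By Theorem \ref{3t1}, $f:=\sum_z\sqrt{c_z}\,a(\cdot-z)$ belongs to
$\vh$. For $y\in E$, the sequence $u_y(z):=f*\phi(y+z)/\psi(y)$ equals $(\delta_0+\sigma_y)*\sqrt c$.
Thus $\sqrt c=\nu_y*u_y$, and $c\le2|\nu_y|*|u_y|^2$ by the Cauchy--Schwarz inequality. It follows
that
$$K_\lambda*c(x)\le4\sum_{z\in\LL}K_\lambda(x-z)|u_y(z)|^2
\ls\sum_{z\in\LL}K_\lambda(x-z-y)|f*\phi(y+z)|^2.$$
Now integrate over $y\in E$. The sets $z+E$ are disjoint, so the integral of the right-hand side is
at most the term $k=0$ of $[g_\lambda^*(f)(x)]^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{4t1} and \ref{4t2}]
Let $\vq:=\vp/2$ and $F_k:=|f*\phi_k|^2$. Then
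$$[S(f)]^2=\mathcal A\mathbf F,\qquad[g_\lambda^*(f)]^2=\mathcal G_\lambda\mathbf F
\qquad\text{and}\qquad\mathcal A\mathbf F\le2^\lambda\mathcal G_\lambda\mathbf F.$$
If $\lambda>\lambda_c$, then Lemma \ref{4l1}(i) gives $\|g_\lambda^*(f)\|_{\vp}\sim\|S(f)\|_{\vp}$
for all $f\in\cs'(\rn)$. Since $\phi$ is admissible, this proves Theorem \ref{4t1}(i). In the same
way, Lemma \ref{4l1}(ii) gives the positive part of Theorem \ref{4t2}.

For the negative assertions, take $L$ from Lemma \ref{4l3} and then $c$ from Lemma \ref{4l2}. The
function $f\in\vh$ given by Lemma \ref{4l3} satisfies $[g_\lambda^*(f)]^2\gs K_\lambda*c$. Hence
$g_\lambda^*(f)\notin\lv$. Outside the exceptional case of Lemma \ref{4l2}, which is exactly the
positive case of Theorem \ref{4t2}, we also get $g_\lambda^*(f)\notin WL^{\vp}(\rn)$. This completes
the proof of both theorems.
\end{proof}

\end{document}
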